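\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{note}{Note}
\newtheorem*{nota}{Notation}

\newcommand{\Deg}{\mathscr{D}}
\newcommand{\Lat}{\mathscr{L}}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\restricted}{{\upharpoonright}}
\DeclareMathOperator{\supp}{supp}

\title{On the intervals of the enumeration degrees and decidable fragments of their $\Sigma_2$ theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every countable uppersemilattice with least and greatest element is isomorphic to an interval $[\dg a,\dg b]$ of the enumeration degrees such that every degree below $\dg b$ is comparable with $\dg a$. This characterizes the intervals of the enumeration degrees. It also settles the problem, left open by Lempp, Slaman and Soskova, of embedding the nondistributive finite lattices in this way. We deduce that some cone of enumeration degrees has the same decidable $\Sigma_2$ theory as the partial order of Turing degrees. We also decide, in the whole structure, every $\Pi_2$ sentence whose universal variables are required to have a common nonzero lower bound. The proof is a forcing construction which needs neither lattice tables nor a priority argument.
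\end{abstract}

\section*{Introduction}

An enumeration operator is an r.e.\ set $\Gamma$ of pairs $\ang{x,F}$, where $x\in\omega$ and $F\subseteq\omega$ is finite. It acts on subsets of $\omega$ by
\[
\Gamma(Y)=\{x:(\exists F\subseteq Y)\ \ang{x,F}\in\Gamma\}.
\]
We list these operators as $\Gamma_0,\Gamma_1,\ldots$, and write $X\leq_e Y$ if $X=\Gamma(Y)$ for one of them. The associated degree structure $\Deg_e$ is an uppersemilattice (USL). Its least element $\dg 0$ consists of the r.e.\ sets, and its join $\sqcup$ is induced by $\oplus$.

The countable initial segments of the Turing degrees $\Deg_T$ are completely understood. Every finite lattice occurs, by Lerman \cite{Lerman1971}, and so does every countable USL with least element, by Lachlan and Lebeuf \cite{LL}. Nothing of the sort holds at the bottom of $\Deg_e$. Gutteridge \cite{Gutteridge} showed that there is no minimal enumeration degree, and Slaman and Sorbi \cite{SS} showed that every countable partial order embeds below every nonzero enumeration degree.

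One therefore looks at intervals. Following Lempp, Slaman and Soskova \cite{LSS}, call an interval $[\dg a,\dg b]$ of $\Deg_e$ \textbf{strong} if every degree below $\dg b$ either belongs to $[\dg a,\dg b]$ or is below $\dg a$. We determine all the isomorphism types of intervals, and show that each is realized by a strong interval.

\section{Preliminaries}

Initial segment theorems underlie the known decision procedures for two-quantifier theories of global degree structures. Lerman and Shore used them to decide the $\Sigma_2$ theory of $\Deg_T$ as a partial order (see \cite[VII.4]{Lerman1983}). Jockusch and Slaman \cite{JS} added the join to the language. Barnes \cite{Barnes} obtained the corresponding results for the arithmetic and hyperarithmetic degrees, again starting from the fact that every finite lattice is an initial segment. For $\Deg_e$ the problem is open even in the language of partial orders, and one obstacle has been the lack of a substitute for this fact.

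Cooper \cite{Cooper} showed that $\Deg_e$ is not dense, and Calhoun and Slaman \cite{CS} found a two-element interval in the $\Pi^0_2$ degrees. Kent, Lewis-Pye and Sorbi \cite{KLS} built a strong two-element interval. Lempp, Slaman and Soskova \cite{LSS} then realized every finite \emph{distributive} lattice as a strong interval. They concluded that the $\Sigma_3$ theory of $\Deg_e$ is undecidable and that its extension of embeddings problem is decidable. They left open whether every finite lattice can be so realized. Our main theorem removes both distributivity and finiteness.

\begin{thm}\label{main}
Every countable USL with least and greatest element is isomorphic to a strong interval of $\Deg_e$. The interval may be taken above any given degree.
\end{thm}

Every interval $[\dg a,\dg b]$ is countable and closed under join, so we obtain the analogue of the Lachlan--Lebeuf theorem.

\begin{cor}
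A partial order is isomorphic to an interval $[\dg a,\dg b]$ of $\Deg_e$, with $\dg a\leq\dg b$, iff it is a countable USL with least and greatest element.
\end{cor}

Theorem \ref{main} also yields two decision procedures.

\begin{thm}\label{cones}
There is a degree $\dg a$ such that every finite lattice is an initial segment of the cone $\Deg_e(\geq\dg a)$. As a partial order, any such cone has the same $\Sigma_2$ theory as $\Deg_T$, and so this theory is decidable. Furthermore, a $\Pi_2$ sentence about partial orders holds in every cone of $\Deg_e$ iff it holds in $\Deg_T$.
\end{thm}

\begin{thm}\label{fragment}
There is an algorithm which decides the truth in $\Deg_e$ of the sentences
\[
(\forall z,x_1,\ldots,x_n)\Big[\Big(0<z\ \&\ \bigwedge_{i}z\leq x_i\Big)\rightarrow(\exists y_1,\ldots,y_m)\,\varphi(z,\vec x,\vec y)\Big],
\]
where $\varphi$ is quantifier-free in $\leq$ and $0$, and the $y_j$ range over all of $\Deg_e$.
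\end{thm}

We do not decide the entire $\Sigma_2$ theory of $\Deg_e$. What remains concerns tuples of nonzero degrees with infimum $\dg 0$; see Jacobsen-Grocott \cite{JG} for results and open problems about such pairs. Our procedures omit the join because the extended Posner--Robinson theorem of \cite{JS,Barnes} is false in $\Deg_e$. Indeed, Kalimullin \cite{Kalimullin} found nonzero $\dg a,\dg b$ such that every $\dg x$ is the infimum of $\dg x\sqcup\dg a$ and $\dg x\sqcup\dg b$.

To prove Theorem \ref{main} for a USL $\Lat$, we generically label natural numbers by elements of $\Lat$, and let $X_p$ be the set of numbers whose label is at least $p$. Reductions are built by attaching promises to numbers. A typical promise says that if $w$ receives a label at least $p$, then $x$ must belong to $\Gamma(X_1)$. To diagonalize against a reduction from $X_p$, we find a computation and then cut its labels down to $p$. This keeps the computation, but may break promises. We therefore work only with conditions for which, in any recursive sequence of attempts, some attempt can be repaired.

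For each $\Gamma$ and $p$ we ask whether the repairs can also be made to keep prescribed finite parts of $\Gamma(X_1)$. If they can, we code $\Gamma(X_1)$ into $X_p$. If they cannot, the failure supplies numbers whose labels are partly visible to $\Gamma(X_1)$. This plays the role of the splitting dichotomy in Turing initial segment constructions \cite{Lerman1983}. The two successive cuts in Lemma \ref{meet} replace the interpolation property of the lattice tables used there.

\section{The notion of forcing}

Fix a countable USL $\Lat$ with least element $0$ and greatest element $1$. The theorem is trivial if $0=1$, so assume otherwise. Adjoin a new element $\bot$ below $0$.

\begin{nota}
The letter $K$ denotes a finite subUSL of $\Lat$ containing $0$ and $1$. Then $K_\bot=K\cup\{\bot\}$ is a finite lattice, whose meet we write as $\wedge$. For $r\in\Lat\cup\{\bot\}$, let $\pi_K(r)$ be the largest element of $K_\bot$ below $r$. For $p\in K$ we have $p\leq\pi_K(r)$ iff $p\leq r$. Hence, if $K\subseteq K'$, then $\pi_K$ takes meets of $K'_\bot$ to meets of $K_\bot$. Each effective procedure below involves a single finite $K$, so we need no effective presentation of $\Lat$.

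The \textbf{support} $\supp f$ of a function $f$ into $K_\bot$ is the set of arguments where its value is not $\bot$. We order such functions pointwise, and define $f\wedge s$ pointwise. If $s\in K$, then $f\wedge s$ has the same support as $f$. If $f$ and $g$ have disjoint supports, $f+g$ is their pointwise maximum. The function $f\restricted R$ agrees with $f$ on $R$ and is $\bot$ elsewhere.
\end{nota}

\begin{defn}[Labellings and terms]
A \textbf{labelling} over $K$ is a function $d:\omega\to K_\bot$ with finite support. For $p\in\Lat$, put
\[
X_p(d)=\{w:d(w)\geq p\}.
\]
A \textbf{term} over $K$ is an expression $\Delta=\Gamma_e(X_q)$ with $q\in K$. Its value at $d$ is $\Delta(d)=\Gamma_e(X_q(d))$. We regard $X_q$ itself as a term, using the identity operator.
\end{defn}

The value $\Delta(d)$ increases with $d$. If $\Delta$ is a term over $K$ and $d$ is a labelling over $K'\supseteq K$, then $\Delta(d)=\Delta(\pi_K\circ d)$.

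\begin{defn}[Pieces]
A \textbf{promise} over $K$ is a triple $(p,x,\Delta)$, where $p\in K$, $x\in\omega$ and $\Delta$ is a term over $K$. A labelling $d$ \textbf{keeps} this promise if $x\in\Delta(d)$.

A \textbf{piece} over $K$ is a pair $b=(g_b,O_b)$, where $g_b$ is a labelling which takes the value $1$ somewhere and $O_b$ is a finite set of promises. The \textbf{anchor} $a_b$ is the least $w$ with $g_b(w)=1$. The piece is \textbf{blank} if $\supp g_b=\{a_b\}$ and $O_b=\emptyset$.
\end{defn}

\begin{defn}[Conditions]
A \textbf{condition} $P$ consists of a set $K$, a labelling $d$ over $K$ called the \textbf{stem}, and a finite or infinite uniformly r.e.\ sequence of sets of pieces over $K$, called \textbf{stocks}. We require that
\begin{itemize}
\item the stocks are infinite and pairwise disjoint, and at least one consists of blanks;
\item the stem and the labellings $g_b$, for the distinct pieces $b$ in the stocks, have pairwise disjoint supports.
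\end{itemize}
An \textbf{assignment} for $P$ is a function $t$ with finite support from the pieces of $P$ to $K_\bot$. It determines the labelling
\[
d[t]=d+\sum_b \big(g_b\wedge t(b)\big).
\]
It is \textbf{sound} if $d[t]$ keeps every promise $(p,x,\Delta)\in O_b$ for which $p\leq t(b)$. We put
\[
[P]=\{d[t]:t\text{ is sound}\}.
\]
A piece $b$ is \textbf{safe} if $d+g_b$ keeps all the promises in $O_b$.

A condition $Q$ \textbf{extends} $P$ if $K_P\subseteq K_Q$, $d_P\leq d_Q$, every stock of $P$ contains a stock of $Q$, and $\pi_{K_P}\circ h\in[P]$ for every $h\in[Q]$.
\end{defn}

Extension is transitive. The assignment with empty support is sound, so $d\in[P]$. Soundness is an r.e.\ property of assignments. The anchor records the value assigned to a piece, since $d[t](a_b)=t(b)$.

As the values of terms increase with the labelling, we have the following way of checking soundness:
\begin{equation}\label{glue}
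\text{if for each $b\in\supp u$ there is a sound $v\leq u$ with $v(b)=u(b)$, then $u$ is sound.}
\end{equation}

For sound $t$, let $P[t]$ be the condition with stem $d[t]$ obtained by removing $\supp t$ from the stocks. We say that $P[t]$ \textbf{commits} to $t$. An assignment $u$ for $P[t]$ is sound iff $t+u$ is sound for $P$. Thus $P[t]$ extends $P$, and $P[t][u]=P[t+u]$.

\begin{defn}[Tests and good conditions]
A \textbf{reservoir} for $P$ is an r.e.\ set of pieces of $P$ having infinite intersection with each stock. A \textbf{test} for $P$ consists of a reservoir $R$ and a recursive sequence $(t_k)_{k\in\omega}$ of sound assignments whose supports are disjoint from one another and from $R$.

For $s\in K$, an \textbf{$s$-solution at $k$} of this test is a sound assignment of the form
\[
(t_k\wedge s)+\sum_{j\in J}t_j+v,
\]
where $J$ is finite, $k\notin J$, and $\supp v\subseteq R$.

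The condition $P$ is \textbf{good} if, for every sound $t$ and every $s\in K$, every test for $P[t]$ has an $s$-solution at some $k$.
\end{defn}

\begin{note}
A reservoir can be split into any finite number of disjoint reservoirs, by dealing out its members from each stock in rotation. Removing finitely many pieces from a reservoir leaves a reservoir.
\end{note}

\begin{lem}\label{many}
Let $P$ be good, let $(R,(t_k))$ be a test for $P$, and let $s\in K$. There are recursive sequences $k_0<k_1<\cdots$ and $u_0,u_1,\ldots$ such that $u_i$ is an $s$-solution at $k_i$ and the $u_i$ have pairwise disjoint supports.
\end{lem}

\begin{proof}
Being an $s$-solution at $k$ is an r.e.\ property, so it suffices to show that the next pair $(k_i,u_i)$ always exists. Let $Z$ be the finite union of the supports already chosen. Discard an initial segment of $(t_k)$ which includes the indices already chosen and every $t_k$ whose support meets $Z$. What remains is a test with reservoir $R\setminus Z$, and any $s$-solution of it will do.
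\end{proof}

The next lemma lets us raise a sound assignment to a solution.

\begin{lem}\label{repair}
Let $v$ be an $s$-solution at $k$ of a test $(R,(t_j))$. Suppose that $w$ is sound, and that
\begin{enumerate}
\item $\supp w\subseteq (R\setminus\supp v)\cup\bigcup_j\supp t_j$;
\item $w\leq t_j$ on $\supp t_j$ for every $j$, and $w\leq t_k\wedge s$ on $\supp t_k$.
\end{enumerate}
Then there is an $s$-solution $u\geq w$ at $k$.
\end{lem}

\begin{proof}
Let $J$ be the finite set of $j\neq k$ such that $\supp t_j$ meets $\supp v\cup\supp w$, and put
\[
u=(t_k\wedge s)+\sum_{j\in J}t_j+v\restricted R+w\restricted R.
\]
The sound assignments $v$, $w$ and $t_j$ for $j\in J$ are all below $u$. At each piece of its support, $u$ agrees with one of them; on $\supp t_k$ it agrees with $v$. So $u$ is sound by \eqref{glue}.
\end{proof}

We also need to turn several pieces into one.

\begin{defn}[Bundling]
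Let $(R,(t_k))$ be a test for $P$ in which every $t_k$ takes the value $1$ somewhere. The \textbf{bundle} $\ang{t_k}$ is the piece whose labelling and set of promises are
\[
\sum_b \big(g_b\wedge t_k(b)\big)\qquad\text{and}\qquad\bigcup_b\{(p,x,\Delta)\in O_b:p\leq t_k(b)\}.
\]
To \textbf{bundle the test} is to intersect each stock of $P$ with $R$ and add the new stock $\{\ang{t_k}:k\in\omega\}$.
\end{defn}

Each bundle is safe, because $t_k$ is sound.

\begin{lem}\label{operations}
Each of the following operations takes a good condition to a good extension of it:
\begin{enumerate}
\item committing to a sound assignment;
\item replacing $K$ by some $K'\supseteq K$;
\item intersecting the stocks with a reservoir, or bundling a test.
\end{enumerate}
\end{lem}

\begin{proof}
Call the old condition $P$ and the new one $Q$. Part (1) follows from $P[t][u]=P[t+u]$.

For (2), write $\pi$ for $\pi_K$. If $t$ is an assignment for $Q$, then $\pi\circ t$ is an assignment for $P$ with the same support, and $d[\pi\circ t]=\pi\circ d[t]$. All promises are over $K$, so $t$ is sound iff $\pi\circ t$ is. In particular $Q$ extends $P$. A test $(R,(t_k))$ for $Q[t]$ projects to a test for $P[\pi\circ t]$. Given $s\in K'$, take a $\pi(s)$-solution of the projected test, with data $k,J,v$. It is the projection of $(t_k\wedge s)+\sum_{j\in J}t_j+v$, which is therefore sound.

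For (3), suppose we bundle $(R,(t_k))$. Unfold an assignment $u$ for $Q$ to the assignment
\[
u^\flat=u\restricted R+\sum_k \big(t_k\wedge u(\ang{t_k})\big)
\]
for $P$. The assignments $u$ and $u^\flat$ determine the same labelling and require the same promises to be kept. So $u$ is sound iff $u^\flat$ is, and $Q$ extends $P$. Unfolding commutes with $+$ and with $\wedge\, s$, and is the identity on assignments supported in $R$. A test $(R',(u_i))$ for $Q[t]$ unfolds to the test $(R'\cap R,(u_i^\flat))$ for $P[t^\flat]$, and each solution of the latter is the unfolding of a solution of the former. The same argument, with no bundles, applies if we only intersect the stocks with $R$.
\end{proof}

\section{Coding into $X_p$}

\begin{defn}[Coding]
A condition $P$ \textbf{codes $\Delta$ at $p$} if there is a uniformly r.e.\ sequence $(C_x)_{x\in\omega}$ of sets of pieces of $P$, each containing a stock, such that for every $b\in C_x$,
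\begin{itemize}
\item $(p,x,\Delta)\in O_b$, and
\item $d+g_b$ keeps every other promise in $O_b$.
\end{itemize}
\end{defn}

This property passes to an extension $Q$, by intersecting each $C_x$ with the set of pieces of $Q$. In the end it will give a reduction of $\Delta$ to $X_p$. It can always be arranged by adding promises, but doing so may destroy goodness. The next definition ensures that it does not.

\begin{defn}[Retention]
A condition $P$ \textbf{retains $\Delta$ at $p$} if the following holds. Suppose that $t$ is sound, $(R,(t_k))$ is a test for $P[t]$, and $(F_k)$ is a recursive sequence of canonical finite sets with $F_k\subseteq\Delta(d[t+t_k])$. Then for every $s\geq p$ in $K$ there are a $k$ and an $s$-solution $u$ at $k$ with $F_k\subseteq\Delta(d[t+u])$.
\end{defn}

\begin{lem}\label{code}
Suppose $P$ is good and retains $\Delta$ at $p$, and $B$ is a stock of safe pieces. Split $B$ into uniformly r.e.\ infinite sets $B',B_0,B_1,\ldots$. Let $C_x$ be the result of adding the promise $(p,x,\Delta)$ to each member of $B_x$. Replace $B$ by the stocks $B',C_0,C_1,\ldots$. The resulting condition $Q$ is a good extension of $P$ which codes $\Delta$ at $p$.
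\end{lem}

\begin{proof}
Identify each altered piece with its original. An assignment which is sound for $Q$ is sound for $P$ and determines the same labelling, so $Q$ extends $P$. It codes $\Delta$ at $p$ because the members of $B$ were safe.

Let $t$ be sound for $Q$, let $(R,(t_k))$ be a test for $Q[t]$, and let $s\in K$. Let $R^-$ be the part of $R$ lying in stocks other than the $C_x$. Then $(R^-,(t_k))$ is a test for $P[t]$. Put
\[
F_k=\{x:(\exists b\in C_x)\ t_k(b)\geq p\}.
\]
We can compute $F_k$ by finding the stock of each member of $\supp t_k$. Soundness gives $F_k\subseteq\Delta(d[t+t_k])$.

Consider an $s$-solution $u=(t_k\wedge s)+\sum_{j\in J}t_j+v$ of the test for $P[t]$. To be sound for $Q[t]$, it need only keep the new promises. Those required by $t_j$, for $j\in J$, are kept because $t_j$ is sound for $Q[t]$ and $t_j\leq u$. None are required by $v$. If $s\ngeq p$, none are required by $t_k\wedge s$ either, and any $u$ supplied by the goodness of $P$ will do. If $s\geq p$, the remaining requirement is that $F_k\subseteq\Delta(d[t+u])$, and retention supplies such a $u$.
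\end{proof}

\begin{lem}\label{easy}
If $P$ is good and $q\leq p$ are in $K$, then $P$ retains every term $\Gamma_e(X_q)$ at $p$.
\end{lem}

\begin{proof}
If $s\geq q$, then $X_q(d[t+(t_k\wedge s)])=X_q(d[t+t_k])$. Hence every $s$-solution has the required property.
\end{proof}

\subsection*{Coding at a meet}

The following lemma uses no distributivity of $K$.

\begin{lem}\label{meet}
If $P$ is good and codes $\Delta$ both at $p$ and at $q$, then $P$ retains $\Delta$ at $p\wedge q$.
\end{lem}

\begin{proof}
The hypotheses pass to $P[t]$, so we may suppose that we are given a test $(R,(t_k))$ for $P$ itself, a recursive sequence of finite sets $F_k\subseteq\Delta(d[t_k])$, and $s\geq p\wedge q$. Split $R$ into disjoint reservoirs $R_0,\ldots,R_4$. By Lemma \ref{many}, there is a recursive sequence $k_0<k_1<\cdots$ such that $(R_0,(t_k))$ has an $s$-solution $v_i$ at each $k_i$.

We first cut to $p$. For each $i$ and each $x\in F_{k_i}$, effectively choose a new piece of $R_1$ from the set $C_x$ of the coding at $p$. Let $c_i$ assign $1$ to the pieces chosen for $i$. As $F_{k_i}\subseteq\Delta(d[t_{k_i}])$, the assignment $t_{k_i}+c_i$ is sound. So these assignments form a test with reservoir $R_2$. Lemma \ref{many} gives a recursive sequence of $p$-solutions $u_m$ of this test, at indices $i_m$, with pairwise disjoint supports. Write $k(m)$ for $k_{i_m}$. The sound assignment $u_m$ gives the value $p$ to every piece in $\supp c_{i_m}$. By the promises on those pieces,
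\[
F_{k(m)}\subseteq\Delta(d[u_m]).
\]

Next we cut to $q$. For each $m$ and each $x\in F_{k(m)}$, effectively choose a new piece of $R_3$ from the set $C_x$ of the coding at $q$. Let $c'_m$ assign $1$ to the pieces chosen for $m$. By the last display, the assignments $u_m+c'_m$ are sound, and they form a test with reservoir $R_4$. Let $w$ be a $q$-solution of it at some $m$, and put $k=k(m)$. The promises on $\supp c'_m$ now give $F_k\subseteq\Delta(d[w])$.

On $\supp t_k$ we have $w=t_k\wedge p\wedge q\leq t_k\wedge s$. On each other $\supp t_j$ we have $w\leq t_j$, since the values there have only been lowered. The rest of $\supp w$ lies in $R_1\cup\cdots\cup R_4$, which is disjoint from $\supp v_{i_m}$. Applying Lemma \ref{repair} to $v_{i_m}$ and $w$ gives an $s$-solution $u\geq w$ at $k$ of the original test. Then $F_k\subseteq\Delta(d[u])$.
\end{proof}

\section{Recovering $X_p$}

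In this section $\Delta$ is a term of the form $\Gamma_e(X_1)$. We show that a failure of retention allows $\Delta$ to detect labels.

\begin{defn}[Markers]
Let $r\in K$. A stock of safe pieces of $P$ is a stock of \textbf{$r$-markers} for $\Delta$ if from each of its members $b$ we can compute a finite set $F_b$ such that
\begin{itemize}
\item $F_b\subseteq\Delta(d+g_b)$, and
\item if $h\in[P]$ and $F_b\subseteq\Delta(h)$, then $h(a_b)\nleq r$.
\end{itemize}
\end{defn}

If $P$ has a stock of $r$-markers, then so does every extension of $P$ with the same $K$.

\begin{lem}\label{markers}
If $P$ is good and does not retain $\Delta$ at $r$, then some good extension of $P$ with the same $K$ has a stock of $r$-markers for $\Delta$.
\end{lem}

\begin{proof}
Commit to the assignment $t$ in a counterexample to retention, and call the new stem $d$. We now have a test $(R,(t_k))$, a recursive sequence of finite sets $F_k\subseteq\Delta(d[t_k])$, and an $s\geq r$, such that
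\begin{equation}\label{failure}
F_k\nsubseteq\Delta(d[u])\quad\text{whenever $u$ is an $s$-solution at $k$.}
\end{equation}
Split $R$ into disjoint reservoirs $R_0$ and $R_1$. By Lemma \ref{many}, take a recursive sequence $k_0<k_1<\cdots$ and $s$-solutions $v_i$ of $(R_0,(t_k))$ at $k_i$.

Since $d\leq d[v_i]$, we have $F_{k_i}\nsubseteq\Delta(d)$ by \eqref{failure}. Therefore $X_1(d[t_{k_i}])\neq X_1(d)$, and so $t_{k_i}$ takes the value $1$ somewhere. We may thus bundle the test $(R_1,(t_{k_i}))$. Call the resulting good extension $Q$. To the bundle $b=\ang{t_{k_i}}$ associate $F_b=F_{k_i}$. Then $b$ is safe and $F_b\subseteq\Delta(d+g_b)$.

Suppose $h\in[Q]$ and $h(a_b)\leq r$. Take a sound assignment for $Q$ which determines $h$, and let $w$ be its unfolding, as in Lemma \ref{operations}. Then $w$ is sound and $d[w]=h$. It is at most $t_j$ on each $\supp t_j$, and at most $t_{k_i}\wedge s$ on $\supp t_{k_i}$. The rest of its support lies in $R_1$, which is disjoint from $\supp v_i$. By Lemma \ref{repair}, the test $(R,(t_k))$ has an $s$-solution $u\geq w$ at $k_i$. Now \eqref{failure} gives $F_b\nsubseteq\Delta(h)$, as required.
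\end{proof}

\begin{defn}[Recovery]
A condition $P$ \textbf{recovers $X_p$ from $\Delta$} if it codes the term $X_p$ at $p$ by a sequence $(C_x)$, and from each $b\in\bigcup_x C_x$ we can compute a finite set $F_b$ such that
\begin{itemize}
\item $F_b\subseteq\Delta(d+g_b)$, and
\item if $h\in[P]$ and $F_b\subseteq\Delta(h)$, then $h(a_b)\geq p$.
\end{itemize}
\end{defn}

\begin{cor}\label{classify}
For every good $P$ there are a $p\in K$ and a good extension of $P$ which codes $\Delta$ at $p$ and, if $p\neq0$, recovers $X_p$ from $\Delta$.
\end{cor}

\begin{proof}
We keep $K$ fixed and treat its elements $r$ in turn. If the current condition retains $\Delta$ at $r$, apply Lemma \ref{code} to a stock of blanks, so as to code $\Delta$ at $r$. Otherwise use Lemma \ref{markers} to obtain a stock of $r$-markers. Let $S$ be the set of $r$ for which the first alternative occurs. Lemma \ref{easy} shows that $1\in S$. Let $p$ be the meet of $S$ in $K$. By finitely many applications of Lemmas \ref{meet} and \ref{code}, we reach a good extension which codes $\Delta$ at $p$.

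Suppose $p\neq0$, and let $T=\{r\in K:r\ngeq p\}$. Then $0\in T$ and $T\cap S=\emptyset$, so we have a stock of $r$-markers for each $r\in T$. Split the set of all pieces into disjoint reservoirs $R$ and $R'$. For each $k$, effectively choose one new $r$-marker from $R'$ for every $r\in T$, and let $t_k$ assign $1$ to these markers. Markers are safe, so $(R,(t_k))$ is a test. Bundle it. For $b=\ang{t_k}$, let $F_b$ be the union of the finite sets associated to the markers in $\supp t_k$. Then $F_b\subseteq\Delta(d+g_b)$.

Let $h$ be determined by a sound assignment for the bundled condition, and suppose $F_b\subseteq\Delta(h)$. The anchors of all the markers in $\supp t_k$ have the label $h(a_b)$. Hence $h(a_b)\nleq r$ for every $r\in T$. As $0\in T$, this excludes $h(a_b)=\bot$, and it also excludes $h(a_b)\in T$. So $h(a_b)\geq p$.

Finally, use Lemmas \ref{easy} and \ref{code} to code $X_p$ at $p$, taking for $B$ the stock of these bundles. Adding promises changes neither their labellings nor their anchors, so the resulting condition recovers $X_p$ from $\Delta$.
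\end{proof}

\section{Bringing it all together}

It remains to prevent unwanted reductions. This is what goodness was designed to do.

\begin{lem}\label{diagonalize}
Let $P$ be good, let $q\nleq p$ be elements of $K$, and let $e\in\omega$. There are a good extension $Q$ of $P$ with the same $K$ and a number $a$ such that one of the following holds:
\begin{enumerate}
\item $a\in X_q(h)\setminus\Gamma_e(X_p(h))$ for every $h\in[Q]$;
\item $a\in\Gamma_e(X_p(h))\setminus X_q(h)$ for every $h\in[Q]$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that there are a finite set $Z$ of pieces and a blank $b\notin Z$ such that $a_b\notin\Gamma_e(X_p(d[t]))$ for every sound $t$ with $t(b)=1$ and $\supp t\cap Z=\emptyset$. Remove $Z$ from the stocks, and commit to the assignment with support $\{b\}$ and value $1$. Then (1) holds with $a=a_b$.

Otherwise we build a test. At step $k$, put into $R$ one unused piece from each of the first $k$ stocks (or from every stock, if there are fewer). Then choose an unused blank $b_k$, and search for a sound $t_k$ such that $t_k(b_k)=1$, $a_{b_k}\in\Gamma_e(X_p(d[t_k]))$, and $\supp t_k$ avoids the earlier supports and the part of $R$ enumerated so far. The search succeeds by the case assumption.

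Let $u$ be a $p$-solution at some $k$, and put $Q=P[u]$ and $a=a_{b_k}$. We have $X_p(d[u])\supseteq X_p(d[t_k])$, so $a\in\Gamma_e(X_p(h))$ for every $h\in[Q]$. Each such $h$ has $h(a)=p$, so $a\notin X_q(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P_0$ have $K=\{0,1\}$, a stem with empty support, and a single stock consisting of all the blanks. Every assignment is sound, so $P_0$ is good. We build good conditions $P_0,P_1,\ldots$, each extending the last, with stems $d_0\leq d_1\leq\cdots$. We dovetail the following countably many tasks, enlarging $K$ by Lemma \ref{operations} whenever a task mentions new elements of $\Lat$.
\begin{enumerate}
\item For each $q\leq p$ in $\Lat$, code $X_q$ at $p$, by Lemmas \ref{easy} and \ref{code}.
\item For each $q\nleq p$ and each $e$, apply Lemma \ref{diagonalize}.
\item For each $e$, apply Corollary \ref{classify} to $\Gamma_e(X_1)$.
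\item For each coding $(C_x)$ of a term $\Delta$ obtained in (1) or (3), including those which witness recovery, and for each $x$, return infinitely often to the following action. If $x\in\Delta(d_i)$ for the current stem $d_i$, choose a piece $b\in C_x$ of the current condition, and commit to the assignment with support $\{b\}$ and value $1$.
\end{enumerate}
In (4) such a piece exists because $C_x$ still contains a stock, and the assignment is sound by the definition of coding.

Put $X_p^G=\bigcup_i X_p(d_i)$. For a term $\Delta=\Gamma_e(X_q)$, put $\Delta^G=\Gamma_e(X_q^G)$. Since enumeration operators use finite sets, $\Delta^G=\bigcup_i\Delta(d_i)$. By the definition of extension,
\begin{equation}\label{limit}
\pi_{K_{P_i}}\circ d_j\in[P_i]\quad\text{for all }j\geq i.
\end{equation}

Suppose that, as a result of (1) or (3), $P_i$ codes $\Delta$ at $p$ by $(C_x)$. We claim that
\begin{equation}\label{decode}
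\Delta^G=\{x:(\exists b\in C_x)\ a_b\in X_p^G\}.
\end{equation}
If $x\in\Delta^G$, then by (4) we have $g_b\leq d_j$ for some $b\in C_x$ and some $j$, so $a_b\in X_p^G$. Conversely, suppose $b\in C_x$ and $a_b\in X_p(d_j)$, where $j\geq i$. By \eqref{limit}, the projection of $d_j$ is determined by a sound assignment $t$ for $P_i$, and $t(b)\geq p$. The promise $(p,x,\Delta)$ is therefore kept, so $x\in\Delta(d_j)$. This proves \eqref{decode}, and hence $\Delta^G\leq_e X_p^G$.

Suppose next that, as a result of (3), $P_i$ recovers $X_p$ from $\Delta$ by $(C_x)$ and the sets $F_b$. We claim that
\[
X_p^G=\{x:(\exists b\in C_x)\ F_b\subseteq\Delta^G\}.
\]
If $x\in X_p^G$, then by (4) we have $d_i+g_b\leq d_j$ for some $b\in C_x$ and some $j$, so $F_b\subseteq\Delta^G$. Conversely, suppose $b\in C_x$ and $F_b\subseteq\Delta(d_j)$, where $j\geq i$. By \eqref{limit} and the definition of recovery, $d_j(a_b)\geq p$. Then \eqref{decode}, applied to the term $X_p$, gives $x\in X_p^G$. This proves the claim, and hence $X_p^G\leq_e\Delta^G$.

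Task (1) now gives $X_q^G\leq_e X_p^G$ whenever $q\leq p$. Task (2) and \eqref{limit} give $X_q^G\nleq_e X_p^G$ whenever $q\nleq p$. So $p\mapsto\deg_e(X_p^G)$ is an order embedding. By task (3), every set $\Gamma_e(X_1^G)$ is either reducible to $X_0^G$ or equivalent to some $X_p^G$. The range of the embedding is therefore the whole interval $[\deg_e(X_0^G),\deg_e(X_1^G)]$, and this interval is strong.

To place the interval above the degree of a given set $Z$, relativize the construction. Read ``recursive'' and ``r.e.'' relative to $Z$, and evaluate $\Gamma_e(X_q)$ at $d$ as $\Gamma_e(X_q(d)\oplus Z\oplus\overline Z)$, with the term $X_q$ now given by the projection onto the first summand. Every set r.e.\ in $Z$ is enumeration reducible to $Z\oplus\overline Z$, so the same proof applies to the sets $X_p^G\oplus Z\oplus\overline Z$.
\end{proof}

\section{The decision procedures}

We combine Theorem \ref{main} with the usual Kleene--Post extension argument. See \cite[II.4]{Lerman1983} for that argument in $\Deg_T$, and \cite{LSS} for extensions of embeddings in $\Deg_e$.

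\begin{defn}[End extensions]
Let $M$ be a finite lattice. A finite partial order $N\supseteq M$ is an \textbf{end extension} of $M$ if no element of $N\setminus M$ is below an element of $M$, and for each $y\in N$ there is a largest element $\mu(y)$ of $M$ below $y$.
\end{defn}

\begin{lem}\label{extend}
Let $M$ be a finite subUSL of $\Deg_e$ with a least element, not necessarily $\dg 0$, and let $N$ be an end extension of $M$. Then the inclusion of $M$ extends to an order embedding of $N$ into $\Deg_e$.
\end{lem}

\begin{proof}
Fix representatives $A_u$ for $u\in M$. Choose sets $G_y$, for $y\in N\setminus M$, which are mutually arithmetically Cohen generic relative to these representatives. Send $y\in N$ to the degree of
\[
A_{\mu(y)}\oplus\bigoplus\{G_{y'}:y'\in N\setminus M\text{ and }y'\leq y\}.
\]
This map preserves order and is the identity on $M$. It preserves $y\nleq y'$ when $y\notin M$, because $G_y$ is not arithmetic in the join of the $A_u$ and the other generics.

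For $y\in M$, it suffices to show that $A_u\leq_e A_v\oplus G$ implies $u\leq v$, where $G$ is the join of the generics. Say $A_u=\Gamma(A_v\oplus G)$. By genericity, there is a $\sigma\subset G$ no extension of which makes $\Gamma$ enumerate a number outside $A_u$. Let $W$ be the recursive set with characteristic function $\sigma1^\infty$. As $G\subseteq W$, we have $A_u=\Gamma(A_v\oplus W)$, and so $u\leq v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}]
List the finite lattices as $M_0,M_1,\ldots$. Let $\Lat$ consist of the sequences in $\prod_i M_i$ with finitely many nonzero entries, together with a new greatest element. Each $M_i$ is isomorphic to a principal ideal of $\Lat$. Realize $\Lat$ as an interval $[\dg a,\dg b]$ by Theorem \ref{main}. Then each $M_i$ is isomorphic to an initial segment of $\Deg_e(\geq\dg a)$.

For a sentence $(\forall x_1,\ldots,x_n)(\exists y_1,\ldots,y_m)\,\varphi$ with $\varphi$ quantifier-free, consider the following criterion.
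\begin{quote}
For every finite lattice $M$ and every tuple $\vec x$ which, together with $0_M$, generates $M$ under join, there are an end extension $N$ of $M$ with at most $m$ new elements and a tuple $\vec y$ in $N$ such that $N\models\varphi(\vec x,\vec y)$.
\end{quote}
This is decidable, since $|M|\leq 2^n$. If it holds, then the sentence is true in every cone: apply Lemma \ref{extend} to the subUSL generated by $\vec x$ and the base of the cone. Conversely, suppose the sentence is true in a USL which has every finite lattice as an initial segment. Realize $M$ as an initial segment and choose witnesses $\vec y$ for $\vec x$. Then $M$ together with $\vec y$ is an end extension as required, so the criterion holds.

Every finite lattice is an initial segment of $\Deg_T$ \cite{Lerman1971}, and Lemma \ref{extend} holds for $\Deg_T$ \cite[II.4]{Lerman1983}. So the same criterion characterizes the $\Pi_2$ sentences true in $\Deg_T$; this is the procedure of Lerman and Shore. All the assertions follow.
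\end{proof}

\begin{proof}[Proof of Theorem \ref{fragment}]
For a finite lattice $M$, let $M^{(m)}$ be the lattice obtained by placing the Boolean algebra of subsets of $\{1,\ldots,m\}$ strictly below $M$. We interpret the constant $0$ in it as $\emptyset$. We claim that the given sentence is true iff the following decidable criterion holds.
\begin{quote}
For every finite lattice $M$ and every tuple $\vec x$ which, together with $0_M$, generates $M$ under join, there are an end extension $N$ of $M^{(m)}$ with at most $m$ new elements and a tuple $\vec y$ in $N$ such that $N\models\varphi(0_M,\vec x,\vec y)$.
\end{quote}

Assume the criterion. Let $z>\dg 0$ be below each of the degrees $\vec x$, and let $M$ be the subUSL generated by $z$ and $\vec x$. By the theorem of Slaman and Sorbi quoted in the introduction, there is an order embedding $f$ of the subsets of $\{1,\ldots,m+1\}$ into the degrees below $z$. Put $c_I=\bigsqcup_{i\in I}f(\{i\})$, with $c_\emptyset=\dg 0$. Since $c_I\leq f(I)$, we have $f(\{i\})\leq c_I$ iff $i\in I$. So the $c_I$ with $I\subseteq\{1,\ldots,m\}$ lie strictly below $z$, and together with $M$ they form a subUSL isomorphic to $M^{(m)}$. Lemma \ref{extend} now provides the witnesses $\vec y$.

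Conversely, assume the sentence, and fix $M$ and $\vec x$ as in the criterion. By Theorem \ref{main}, identify $M$ with a strong interval whose least element $z$ is nonzero. Choose witnesses $y_1,\ldots,y_m$ in $\Deg_e$, and let $S=\{\dg 0,y_1,\ldots,y_m\}\cup M$. Define $\mu:S\to M^{(m)}$ by
\[
\mu(y)=\begin{cases}
\text{the largest element of $M$ below $y$}&\text{if }y\geq z,\\
\{i:\dg 0<y_i<z\text{ and }y_i\leq y\}&\text{otherwise.}
\end{cases}
\]
This map preserves order. Let $Y$ be the set of members of $S$ which are not below the top of $M$. As the interval is strong, each $u\in S\setminus Y$ is in $M$, or is $\dg 0$, or is some $y_i$ with $\dg 0<y_i<z$. In each of these cases the definition gives
\[
u\leq y\iff\mu(u)\leq\mu(y)\qquad\text{for all }y\in S.
\]

Order the disjoint union $N=M^{(m)}\cup Y$ as follows. Keep the given orders on the two parts, put no member of $Y$ below a member of $M^{(m)}$, and put $v\in M^{(m)}$ below $y\in Y$ iff $v\leq\mu(y)$. As $\mu$ preserves order, $N$ is a partial order, and it is an end extension of $M^{(m)}$ with at most $m$ new elements. By the last display, the map which is $\mu$ on $S\setminus Y$ and the identity on $Y$ is an order embedding of $S$ into $N$. It fixes $M$ and sends $\dg 0$ to $\emptyset$. The image of $\vec y$ therefore satisfies $\varphi(0_M,\vec x,\cdot)$ in $N$, which establishes the criterion.
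\end{proof}

\end{document}
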